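\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\prf}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\bf ON THE BRANCHING PARAMETERS OF A RANDOM\\
CASCADE MEASURE: CLASSIFICATION AND\\
IDENTIFICATION FROM ONE REALIZATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We find all random cascade measures on the $d$-dimensional cube that have
two branching parameters with irrational $\ln c_1/\ln c_2$. No conditions
on moments, positivity or normalization are imposed. The measures are
Lebesgue measures, stable random measures and uniformly placed point
masses, carried by the cube or by one of its diagonal sections. For any
other cascade, all branching parameters are powers of one integer $p$,
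and their exponents can form an arbitrary additive semigroup. For
cascades other than point masses and those with equal nonrandom weights,
we give an estimator that recovers $p$ from a single realization. When
such a cascade is a Mandelbrot measure, its realizations are singular to
those of any Mandelbrot measure with an independent branching parameter,
under every coupling and after every $C^1$ change of coordinates.
\end{abstract}

\bigskip
{\bf INTRODUCTION}
\bigskip

In the cascade model of turbulence, intermittent dissipation arises from
a repeated random redistribution of energy among ever smaller cells
(refs.~1, 2). The model contains an integer $c$, the ratio of consecutive
scales. Scaling exponents do not determine it: lognormal exponents, for
example, can be realized with any $c$. We ask what the measure itself
says about $c$.

Let $I=[0,1)^d$ and $c\ge2$. For a digit $i\in D=\{0,\dots,c-1\}^d$ put
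$T_ix=(x+i)/c$. We write $T\nu$ for the image of a measure $\nu$ under a
map $T$, and $\nu(f)=\int f\,d\nu$. A random finite measure $\mu$ on $I$,
not a.s.\ zero, is a {\it cascade measure} with {\it branching parameter}
$c$ and {\it generator} $W=(w_i)_{i\in D}$, $0\le w_i<\infty$, if
\begin{equation}\label{casc}
\mu\stackrel{d}{=}\sum_{i\in D}w_i\,T_i\mu_i ,
\end{equation}
where the $\mu_i$ are independent copies of $\mu$, independent of $W$.
The components of $W$ may be dependent and may vanish. Put $M=\mu(I)$,
and let $B(\mu)$ be the set of all branching parameters of $\mu$. This
set is closed under multiplication. We call $c_1,c_2$ {\it independent}
if $\ln c_1/\ln c_2$ is irrational.

The main examples are the {\it Mandelbrot measures}. Here $E\sum w_i=1$,
$\mu$ is the limit of the martingale obtained by applying independent
copies of $W$ repeatedly to Lebesgue measure, and $EM=1$ (refs.~2, 3).
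Such a limit charges a face $x_j=1$ only if it lies in that face, and
then a reflection brings it into $I$. Equation (\ref{casc}) also covers
critical and stable cascades, for which $EM=\infty$ (refs.~4, 5).

Molchan (ref.~6), extending his earlier work (ref.~7), proved the
following for $d=1$. A Mandelbrot measure with two independent branching
parameters is Lebesgue measure, provided that it a.s.\ charges every
interval, that $EM^2<\infty$, and that the critical order $q_+$ of its
scaling exponents exceeds 2. His proof compares second moments. He
observed that a uniformly placed point mass has every branching
parameter. He also asked for an algorithm which finds, from the measure,
the least integer $p$ such that $c$ is a power of $p$. We know of no
later strengthening of his theorem. The detection of a scale ratio
through log-periodic oscillations has been studied numerically (ref.~8).

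Below we remove all three hypotheses, in every dimension, and describe
all the exceptions. We construct the algorithm, strengthen the
distinction between laws to singularity of realizations, and find all
possible sets $B(\mu)$ for $d=1$.

The method is to examine ratios of masses in a sliding window. These
ratios are bounded, so no moments are needed. It is known in the physics
literature that their statistics are affected by shifts of the grid
(ref.~9). We determine exactly when they are not, and detect the effect by
a Fourier transform. The use of Fourier products to separate two bases
goes back to Cassels and Schmidt (refs.~10, 11). The idea of deriving
singularity from the frequencies seen on magnifying a measure at a typical
point is due to Hochman (ref.~12). He applied it to measures invariant
under $x\mapsto cx \bmod 1$, which include the one-dimensional cascades
generated by a nonrandom probability vector. Realizations of a random
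cascade are in general not invariant, so the existence of a nonzero
frequency needs a different argument.

\bigskip
{\bf THE MAIN RESULTS}
\bigskip

Split the coordinates into a possibly empty set $J_0$ and nonempty sets
$J_1,\dots,J_{d'}$, $d'\ge0$. A {\it diagonal plane} is an affine subspace
$V\subset\R^d$ with a parametrization
$$
x_j=\kappa_j\quad(j\in J_0),\qquad
x_j=t_l\ \mbox{ or }\ x_j=1-t_l\quad(j\in J_l,\ l\ge1).
$$
Here the $\kappa_j\in[0,1)$ are constants, and one of the two alternatives
is fixed for each $j$. Let $\lambda_V$ be the law of $x$ when $t$ is
uniform on $(0,1)^{d'}$. Call $c$ {\it adapted} to $V$ if all
$(c-1)\kappa_j$ are integers. In that case
$D_V=\{i\in D: i/(c-1)\in V\}$ has $c^{d'}$ elements. For $d=1$, a
diagonal plane is the whole line or a point.

\head{Theorem 1.} A cascade measure $\mu$ has two independent branching
parameters $c_1,c_2$ if and only if there is a diagonal plane $V$, with
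$c_1$ and $c_2$ adapted to it, such that one of the following holds:

(a) $\dim V\ge1$, and for some $C>0$ and $0<\alpha\le1$,
$$
E\exp(-\mu(f))=\exp\Big(-C\int f^\alpha\,d\lambda_V\Big),\qquad f\ge0;
$$

(b) $\mu=M\delta_X$, where $X$ has law $\lambda_V$ and is independent of $M$.

\noindent
If in case (a) one of the two generators satisfies $E\sum w_i=1$, then
$\alpha=1$, that is, $\mu=C\lambda_V$.

\medskip
In particular, a Mandelbrot measure on the interval with two independent
branching parameters is Lebesgue measure, a unit mass at a uniform point,
or a unit mass at a fixed rational point.

A generator is {\it flat} if it equals a positive nonrandom constant on
some $D_V$ and vanishes elsewhere. A cascade is {\it proper} if its
generator is not flat and $\mu$ is not a.s.\ carried by a single (random)
point. On the interval, every Mandelbrot measure other than Lebesgue
measure and point masses is proper.

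We now describe the algorithm. By a step function we mean a finite
rational combination of indicators of boxes $\prod[a_j,b_j)$ with rational
vertices. A {\it probe} is a pair of step functions $0\le f\le g$. It
defines the local breakdown coefficient
$$
R_r(\nu,x)=\frac{\int f((y-x)/r)\,\nu(dy)}{\int g((y-x)/r)\,\nu(dy)}
\in[0,1],\qquad 0/0=0 .
$$
Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $N(r)$ be the number of cubes
$r(j+I)$, $j\in\Z^d$, charged by $\mu$. For a probe and $k\in\Z^d$ put
$$
\Gamma(r)=\frac1{r^dN(r)}\Big|\int_{\R^d}R_r(\mu,x)\,e(k\cdot x/r)\,dx\Big|
$$
if $k\cdot x$ is not constant on the support of $\mu$, and $\Gamma(r)=0$
otherwise. Enumerate these countably many statistics as
$\Gamma_1,\Gamma_2,\dots$, and put
$$
L_n(b)=\sum_{j=1}^n2^{-j}\min\Big\{1,\ \frac1n\sum_{l=1}^n\Gamma_j(b^{-l})\Big\}.
$$
Let $\hat p_n$ be the least maximizer of $L_n(b)/b$ among the integers
$2\le b\le n$ that are not perfect powers.

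\head{Theorem 2.} Let $\mu$ be a proper cascade measure whose branching
parameter is a power of $p$, where $p$ is not a perfect power. Then,
a.s.\ on $\{\mu\ne0\}$, $\hat p_n=p$ for all large $n$.

\head{Theorem 3.} Let $\mu,\mu'$ be Mandelbrot measures with independent
branching parameters, and let $\mu$ be proper. There are events of
probability one, one for each cascade, with the following property. For
any two realizations from these events and any $C^1$ diffeomorphism
$\varphi$ of $\R^d$, the measures $\varphi\mu$ and $\mu'$ are mutually
singular.

\head{Theorem 4.} Suppose that the integer $p\ge2$ is not a perfect power,
and that ${\cal A}\subset\{1,2,\dots\}$ is nonempty and closed under
addition. There is a Mandelbrot measure on $[0,1)$, with positive weights
and $EM^2<\infty$, such that $B(\mu)=\{p^n:n\in{\cal A}\}$.

\medskip
By Theorems 1 and 4, the sets $B(\mu)$ for $d=1$ are exactly the sets
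$\{p^n:n\in{\cal A}\}$ and the progressions
$\{c\ge2:c\equiv1\bmod N\}$, $N\ge1$. For instance, a cascade can have the
parameters 4 and 8 without having the parameter 2. Thus uniqueness of $p$
cannot be improved to the existence of one generator from which all the
others arise by iteration.

Some restriction on $\mu$ is needed in Theorem 3, as two Lebesgue measures
or two point masses show. The proof of that theorem uses $EM<\infty$, and
we do not claim it for critical cascades. Theorems 1 and 2 do include them.

\medskip
Theorems 1 and 2 will follow from four lemmas. We first fix the notation.
For a word $u=i_1\dots i_n$ put $T_u=T_{i_1}\cdots T_{i_n}$, $I_u=T_uI$
and $x_u=T_u0$. By (\ref{casc}) and Kolmogorov's extension theorem, we may
attach independent copies of $W$ to all words so that, for every $n$,
$$
\mu=\sum_{|u|=n}Q_u\,T_u\mu_u .
$$
Here $Q_u$ is the product of the weights along $u$. The $\mu_u$, $|u|=n$,
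are independent copies of $\mu$, independent of the first $n$ generations
of weights. Each $\mu_u$ has the same representation in its own subtree.
A word $u$, or its cell $I_u$, is {\it alive} if $Q_u>0$. Put
$$
\pi_i=P(w_i>0),\quad D_+=\{i:\pi_i>0\},\quad m=\sum_i\pi_i,\quad q=P(M>0).
$$
The number $Z_n$ of alive words of length $n$ is a Galton--Watson process
with mean offspring $m$. It survives on $\{\mu\neq0\}$.

Let $V$ be the affine hull of the points $i/(c-1)$, $i\in D_+$, and let
$V_0=V-V$. These points are the centres of the homotheties $T_i$, so the
closure of each cell with digits in $D_+$ meets $V$. Thus $\mu$ is carried
by $V$. Conversely, $P(\mu(I_{i^n})>0)>0$ for $i\in D_+$ and all $n$.
Hence $V$ is the smallest nonrandom affine subspace carrying $\mu$, and it
does not depend on the choice of generator. A coordinate is {\it free} if
it is not constant on $V$.

\head{Lemma 1.} The measure $\mu$ is a.s.\ carried by a single point if
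and only if $m\le1$. In that case $\mu=M\delta_X$ with $X$ independent of
$M$. The law $\beta$ of $X$ is carried by $I$ and satisfies
$\beta=\sum\pi_iT_i\beta$.

\prf{Proof of Lemma 1.} If $m>1$, two cells of level one are both charged
with positive probability. Let $m\le1$. Since $Z_n$ survives with positive
probability, a.s.\ exactly one component $w$ of $W$ is positive. The
function $E[e(t\ln M);M>0]$ does not vanish near $t=0$, so (\ref{casc})
gives $Ee(t\ln w)=1$ there. Hence $w=1$. The unique alive word $u_n$ of
length $n$ has independent digits with law $(\pi_i)$, and
$M=\mu_{u_n}(I)$ is independent of $u_n$. Take $X=\lim x_{u_n}$. Since
$X\in I$ when $M>0$, independence gives $\beta(I)=1$. $\diamond$

\medskip
In Lemmas 2--4 we assume $m>1$ and put $s=\log_cm$. The offspring number
is bounded. Therefore $m^{-n}Z_n$ is bounded in $L^2$ and converges a.s.\
to a limit $Z_\infty$, which is a.s.\ positive on survival (ref.~13,
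Ch.~I). Given $Z_n$, the number $N(c^{-n})$ is binomial with parameters
$Z_n,q$. So $m^{-n}N(c^{-n})\to qZ_\infty$ a.s., and
\begin{equation}\label{count}
N(r)\asymp r^{-s}\quad(r\to0)\qquad\mbox{a.s. on }\{\mu\ne0\}.
\end{equation}

Fix $k\in\Z^d$ and a probe supported in the ball $B(0,\rho)$. Put
$$
S_r(\nu,\psi)=r^{s-d}\int\psi(x)R_r(\nu,x)\,e(k\cdot x/r)\,dx,
\qquad \bar S(r)=ES_r(\mu,1),
$$
$$
h_n(y)=m^{-n}\sum_{j\in\Z^d}ER_{c^{-n}}\big(\mu,c^{-n}(j+y)\big).
$$
The functions $h_n$ are bounded and $\Z^d$-periodic.

\head{Lemma 2.} (i) Let $k\notin V_0^\perp$. There are continuous
functions $\varepsilon_0\ge\varepsilon_1\ge\dots$ on $[0,1]$ such that
$|\bar S(c^{-n-t})|\le\varepsilon_n(t)$ for $0\le t<1$, and
$\varepsilon_n(t)\to0$ whenever $c^t$ is irrational.

(ii) The $h_n$ converge uniformly to a function $h$, at a rate that
depends on the probe only through $\rho$. Moreover,
$$
\bar S(c^{-n})\to\hat h(k):=\int_Ih(y)e(k\cdot y)\,dy .
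$$
If $y+\{g>0\}\subset I$, then $h(y)=ER_1(\mu,y)$.

\prf{Proof of Lemma 2.} Let $r=c^{-n-t}$, $0\le t<1$, and $0\le L\le n$.
The function $R_r(\mu,\cdot)$ vanishes at distance more than $\rho r$ from
the alive cells of level $n$. Hence
\begin{equation}\label{bound}
r^{s-d}\int R_r(\mu,x)\,dx\le Cm^{-n}Z_n .
\end{equation}
Consider
$$
\Delta(x)=R_r(\mu,x)-\sum_{|u|=L,\ Q_u>0}R_r(T_u\mu_u,x).
$$
At each $x$ the number of nonzero terms is bounded, so $|\Delta|\le C$.
Multiplication of a measure by a positive constant does not change $R_r$.
Thus $\Delta(x)=0$ unless $B(x,\rho r)$ meets two alive cells of level $n$
with different ancestors of level $L$.

Such ancestors differ in some free coordinate $j$. Each of the two cells
is then within $2\rho c^{-n}$ of a face of its ancestor perpendicular to
the $j$th axis. So the $j$th components of its digits in places
$L+1,\dots,n-n_0$ are all $0$ or all $c-1$, where $n_0=n_0(\rho)$. A free
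component is not constant under the law $(\pi_i/m)$. The expected number
of such alive cells is therefore at most $Cm^n\gamma^{n-L}$, with a fixed
$0<\gamma<1$. This gives
\begin{equation}\label{err}
r^{s-d}E\int|\Delta|\,dx\le C\gamma^{n-L},\qquad
m^{-n}\sum_{j\in\Z^d}E|\Delta(c^{-n}(j+y))|\le C\gamma^{n-L}
\end{equation}
for every $y$. For $|u|=L$, a change of variables gives
\begin{equation}\label{scale}
S_r(T_u\nu,1)=m^{-L}e(k\cdot x_u/r)\,S_{rc^L}(\nu,1).
\end{equation}

Put $\chi(z)=m^{-1}\sum_i\pi_ie(z\,k\cdot i)$ and $l=n-L$. Taking
expectations, we obtain
$$
\bar S(c^{-n-t})=\bar S(c^{-l-t})\prod_{j=l}^{n-1}\chi(c^{j+t})+O(\gamma^l).
$$
By (\ref{bound}), $\bar S$ is bounded on $(0,1]$. We may thus take
$$
\varepsilon_n(t)=C\min_{0\le l\le n}
\Big(\gamma^l+\prod_{j=l}^{n-1}|\chi(c^{j+t})|\Big).
$$
If $\varepsilon_n(t)\not\to0$, then $|\chi(c^{j+t})|\to1$ as $j\to\infty$.
Since $k\notin V_0^\perp$, there are $i,i'\in D_+$ with
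$a=k\cdot(i-i')\ne0$, and the distance from $ac^{j+t}$ to $\Z$ must tend
to zero. While this distance is below $1/(2c)$, it is multiplied by $c$ at
each step. So it is eventually zero, and $c^t$ is rational. This proves (i).

For $t=0$ we have $x_u/r\in\Z^d$, and the second bound in (\ref{err})
gives $|h_n-h_l|\le C\gamma^l$. Also,
$\bar S(c^{-n})=\int_Ih_n(y)e(k\cdot y)\,dy$. Finally, if
$y+\{g>0\}\subset I$, each term of $h_n(y)$ involves only one cell of
level $n$. Hence $h_n(y)=m^{-n}EZ_n\cdot ER_1(\mu,y)=ER_1(\mu,y)$.
$\diamond$

\head{Lemma 3.} If the generator is not flat, then $\hat h(k)\ne0$ for
some probe and some $k\in\Z^d\setminus V_0^\perp$.

\prf{Proof of Lemma 3.} Suppose that all these coefficients vanish. We
show in four steps that the generator is flat.

\prf{Step 1: invariance under shifts.} For each probe and $v\in V_0$, we
have $h(y+v)=h(y)$ for a.e.\ $y$. We claim that this holds for all $y$.

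Replace $g$ by $g+\epsilon1_K$, where $\epsilon>0$ is rational and $K$ is
a rational box whose interior contains the support of $f$. Then
$R_r(\nu,y)$ is continuous along $y\uparrow y_0$, coordinatewise. Indeed,
the numerator and denominator have this continuity, because the boxes are
half-open. If the denominator vanishes at $y_0$, the numerator vanishes
near $y_0$. The same continuity passes to $h_n$ and to $h$, which proves
the claim for the modified probe. As $\epsilon\downarrow0$, each $h_n(y)$
converges to its value for the original probe. By the uniform rate in
Lemma 2(ii), so does $h(y)$, and the claim follows.

Let $A,B$ be finite unions of cells, and take $f=1_A$, $g=1_A+\theta1_B$
with rational $\theta>0$. The last assertion of Lemma 2 gives
\begin{equation}\label{hom}
E\frac{\mu(A)}{\mu(A)+\theta\mu(B)}
=E\frac{\mu(A+v)}{\mu(A+v)+\theta\mu(B+v)}
\end{equation}
whenever $v\in V_0+\Z^d$ and $(A\cup B)+v\subset I$. With $B=\emptyset$
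this becomes
\begin{equation}\label{hit}
P(\mu(A)>0)=P(\mu(A+v)>0).
\end{equation}

\prf{Step 2: $V$ is a diagonal plane.} The set $\Lambda=V_0\cap\Z^d$ is a
lattice of full rank in $V_0$. The constant coordinates of $V$ lie in
$[0,1)$, since $V$ meets $I$.

Let $x\in V$ have no integer free coordinate, and let $\lfloor x\rfloor$
be its coordinatewise integer part. Take a cell $I_u$ of level $n$ with
digits in $D_+$. For some $v\in c^{-n}\Lambda$, the cube $I_u+v$ is within
$Cc^{-n}$ of $x$. For large $n$, $I_u+v-\lfloor x\rfloor$ is a cell of
$I$. By (\ref{hit}) it is charged with positive probability, so it meets
$V$. Letting $n\to\infty$, we find $x-\lfloor x\rfloor\in V$, that is,
$\lfloor x\rfloor\in V_0$.

Fix a free coordinate $j$. Let $J$ be the set of $l$ such that
$x_l=a_lx_j$ on $V_0$ for some $a_l\ne0$. Choose $z\in V$ with $z_j=0$ and
with $z_l\notin\Z$ for all free $l\notin J$. Choose $v\in V_0$ with
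$v_j=1$. For small $\epsilon>0$, the vector
$$
v^J=\lfloor z+\epsilon v\rfloor-\lfloor z-\epsilon v\rfloor
$$
belongs to $V_0$, vanishes outside $J$, and has $v^J_j=1$. Therefore
$v^J_l=a_l\ne0$ for $l\in J$. This forces $a_l=\pm1$ and $z_l\in\Z$, so
$x_l=\pm x_j+z_l$ on $V$. The set $V\cap[0,1]^d$ contains points with
different values of $x_j$. Hence $x_l=x_j$ or $x_l=1-x_j$ on $V$. The
classes $J$ partition the free coordinates, and $V_0$ contains every
$v^J$. Thus $V$ is a diagonal plane, and $c$ is clearly adapted to it.

The cells $I_i$, $i\in D_V$, are translates of one another by vectors of
$V_0$. By (\ref{hit}), $D_+=D_V$, and $\pi_i$ has one value $\pi_*$ on this
set.

Project onto one coordinate from each class $J$. This gives a cascade in
dimension $d'$ with the same weights. It identifies the cells with digits
in $D_V$ with all the cells in dimension $d'$, preserving their masses.
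Shifts of cells of level $n$ by vectors of $c^{-n}\Z^{d'}$ lift to shifts
by vectors of $V_0$. We use only such shifts below, so we may assume that
$V=\R^d$.

\prf{Step 3: all weights are positive.} Since $m>1$, there are $i\ne i'$
with $a=P(w_i>0,w_{i'}>0)>0$. For $n\ge1$, the cells $I_{0^ni}$ and
$I_{0^ni'}$ are both charged with probability $\pi_*^naq^2$. By
(\ref{hit}) and inclusion--exclusion, this probability is unchanged by a
common shift of the two cells within $I$.

Say $i_j<i'_j$, and shift along the $j$th axis by $1/c-i'_jc^{-n-1}$. The
two cells now lie in different cells of level one, so the probability is
at most $\pi_*^{2n}$. Hence $aq^2\le\pi_*^n$ for all $n$, and $\pi_*=1$.
Now $1-q=(1-q)^{c^d}$, so $q=1$. All cells are a.s.\ charged.

\prf{Step 4: the weights are equal and nonrandom.} The left side of
(\ref{hom}) is $E(1+\theta Y)^{-1}$, where $Y=\mu(B)/\mu(A)$. By uniqueness
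of the Stieltjes transform, the law of $Y$ is unchanged by the shift.

We also use the fact that a random walk with a tight sequence of positions
has zero steps. Indeed, the powers of the characteristic function of a
step are then equicontinuous at 0. This function has modulus one near 0,
so the step is a constant, and the constant must be zero.

Let $\one=(1,\dots,1)$ and $i_*=(c-1)\one$. The law of
$\mu(I_{0^n\one})/\mu(I_{0^n0})$ does not depend on $n$. The shift by
$(1/c-c^{-n-1})\one$ turns this ratio into
$\mu(I_{\one0^n})/\mu(I_{0i_*^n})$. Up to a term with a fixed law, the
logarithm of the latter is a sum of $n$ independent copies of
$\ln w_0-\ln w'_{i_*}$, where $W'$ is an independent copy of $W$. Thus
$w_0=w'_{i_*}$ a.s. By independence, $w_0$ is a constant $w>0$.

Now take any digit $i$, and put $v_n=\one/c-x_{0i^n}\in(0,1/c]^d$. Then
$I_0+v_n\subset I$, and
$$
\frac{\mu(I_{0i^n})}{\mu(I_0)}\stackrel{d}{=}
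\frac{\mu(I_{\one0^n})}{\mu(I_0+v_n)} .
$$
The cube $I_0+v_n$ contains a cell of level two, so the sequence
$\ln\mu(I_0+v_n)$ is tight. The law of $w^{-n}\mu(I_{\one0^n})$ is fixed.
Hence $\ln(w^{-n}\mu(I_{0i^n}))$ is tight. Up to a term with a fixed law,
it is a random walk with steps distributed as $\ln(w_i/w)$. Therefore
$w_i=w$ a.s. $\diamond$

\head{Lemma 4.} Fix a probe and $k\in\Z^d\setminus V_0^\perp$.

(i) If $t\ge0$ and $c^t$ is irrational, then a.s.\
$S_{c^{-n-t}}(\mu,\psi)\to0$ for all continuous $\psi$.

(ii) If $b$ and $c$ are independent, then a.s.\
$n^{-1}\sum_{j\le n}|S_{b^{-j}}(\mu,1)|\to0$.

(iii) If $\hat h(k)\ne0$, then a.s.\ $\liminf_n|S_{c^{-n}}(\mu,\psi)|>0$
for all continuous $\psi\ge0$ with $\mu(\psi)>0$.

(iv) A.s.\ on $\{\mu\ne0\}$, $k\cdot x$ is not constant on the support of
$\mu$, and $\Gamma(r)\asymp|S_r(\mu,1)|$ as $r\to0$.

\prf{Proof of Lemma 4.} Let $c^{-n-1}<r\le c^{-n}$, let
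$L=\lfloor n/2\rfloor$, and let $\psi$ be Lipschitz. We claim that
\begin{equation}\label{lln}
S_r(\mu,\psi)=\bar S(rc^L)\,m^{-L}\!\!\sum_{|u|=L,\ Q_u>0}\!\!
\psi(x_u)\,e(k\cdot x_u/r)+\eta_r,\qquad E|\eta_r|\le Cr^\delta,
\end{equation}
for some $\delta>0$. We make three replacements. First, replace
$S_r(\mu,\psi)$ by the sum of $S_r(T_u\mu_u,\psi)$ over alive $u$. The
error in $L^1$ is $O(\gamma^{n-L})$, by (\ref{err}). Next, replace $\psi$
by $\psi(x_u)$ in each term. The error is $O(c^{-L})$, by (\ref{bound})
applied to $\mu_u$. Finally, apply (\ref{scale}) and replace each
$S_{rc^L}(\mu_u,1)$ by its mean. Given the set of alive words, these
variables are independent, and their variances are bounded by
(\ref{bound}). This error is $O(m^{-L/2})$, and (\ref{lln}) follows.

By the Borel--Cantelli lemma, $\eta_r\to0$ a.s.\ along any fixed geometric
sequence $r\to0$. By (\ref{bound}) and uniform approximation, this holds
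for all continuous $\psi$ simultaneously. Since $m^{-L}Z_L$ is a.s.\
bounded, (i) follows from Lemma 2(i).

For (ii), let $t_j$ be the fractional part of $j\log_cb$. For fixed $l$
and large $j$, the factor $\bar S$ in (\ref{lln}) at $r=b^{-j}$ has modulus
at most $\varepsilon_l(t_j)$. The $t_j$ are equidistributed. So the upper
limit of the averages is at most
$\sup_L(m^{-L}Z_L)\int_0^1\varepsilon_l\,dt$, which tends to zero as
$l\to\infty$.

For $r=c^{-n}$, all the exponentials in (\ref{lln}) equal 1, and
$\bar S(rc^L)\to\hat h(k)$. If $\mu(\psi)>0$, then $\psi$ is bounded away
from zero on some charged cell. The alive subtree of that cell is
infinite, so the number of its words of length $L$, divided by $m^L$, has
a positive limit. This proves (iii).

For (iv), use the probe $f=g=1_{\epsilon I}$ with a small rational
$\epsilon>0$. Then $R_r(\mu,\cdot)$ is the indicator of a set of volume at
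least a constant times $r^dN(r)$. If $k\cdot x$ is constant on the support
of $\mu\ne0$, then $k\cdot x/r$ varies by only $O(\epsilon)$ on this set.
By (\ref{count}), $|S_r(\mu,1)|$ is then bounded away from zero. By (i),
this event has probability zero. The last assertion now follows from
(\ref{count}). $\diamond$

\head{Proof of Theorem 1.} Let $c_1,c_2\in B(\mu)$ be independent.

\prf{The case where $\mu$ is not a.s.\ carried by a single point.} By
Lemma 1, $m>1$ for both generators. Suppose the first generator is not
flat, and take the probe and $k$ given by Lemma 3. By Lemma 4(iii, iv),
$\liminf\Gamma(c_1^{-n})>0$ a.s.\ on $\{\mu\ne0\}$. By Lemma 4(ii, iv)
applied to the second generator, the averages of $\Gamma(c_1^{-n})$ tend
to zero. This is a contradiction. By symmetry both generators are flat,
with the same plane $V$ of dimension $d'\ge1$.

Let $w^{(1)},w^{(2)}$ be their constant weights. The function
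$\Psi(t)=-\ln E\exp(-tM)$ is positive, continuous, increasing and concave
for $t>0$. It satisfies
$$
\Psi(t)=c_j^{d'}\,\Psi(w^{(j)}t),\qquad j=1,2 .
$$
Hence $w^{(j)}=c_j^{-d'/\alpha_j}$ for some $\alpha_j>0$, and
$t^{-\alpha_j}\Psi(t)$ is periodic in $\ln t$ with period
$d'\ln c_j/\alpha_j$. Comparing growth rates gives
$\alpha_1=\alpha_2=\alpha$. The two periods are then incommensurable, so
$\Psi(t)=Ct^\alpha$. Concavity gives $\alpha\le1$.

The masses of the cells of any one level are independent, and $\mu(I_u)$
has Laplace exponent $C\lambda_V(I_u)t^\alpha$. This is (a). If
$\sum w_i=1$ for one of the generators, then $\alpha=1$.

\prf{The case of a single point.} By Lemma 1, $\mu=M\delta_X$. The law
$\beta$ of $X$ is determined by the law of $\mu$, and it is a nonrandom
cascade measure with both parameters. If $\beta$ is a point mass, take $V$
to be that point. Otherwise the first case applies to $\beta$. Since
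$\beta$ is a nonrandom probability measure, $\beta=\lambda_V$. This is (b).

Conversely, let $c$ be adapted to $V$. In case (a), the weights
$c^{-d'/\alpha}$ on $D_V$ form a generator. In case (b), put the weight 1
at a uniformly chosen digit of $D_V$ and zero elsewhere. Since $V$ always
contains a point $i/(c-1)$, the adapted integers are the only branching
parameters. $\diamond$

\head{Proof of Theorem 2.} We work on $\{\mu\ne0\}$. The statistics with
$k\in V_0^\perp$ vanish. If $b\ne p$ is not a perfect power, then $b$ and
$c$ are independent, so $L_n(b)\to0$ by Lemma 4(ii, iv).

By Lemmas 3 and 4(iii, iv), $\liminf_l\Gamma_j(c^{-l})>0$ for some $j$. The
powers of $c$ have positive density among the powers of $p$, so
$\liminf L_n(p)>0$. Since $L_n\le1$, only a fixed finite set of integers
$b$ can compete with $p$ for large $n$. Each of them eventually has
$L_n(b)/b<L_n(p)/p$. $\diamond$

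\medskip
For Theorem 3 we pass from the grid to an invariant that does not refer to
coordinates. For a finite measure $\nu$ and a point $x$ of its support,
define the magnified measure by
$$
\nu_{x,t}(g)=\int g\big(\exp(t)(y-x)\big)\,\nu(dy).
$$
An {\it observable} is a function
$$
\Phi(\nu)=F\big(\nu(g_1)/\nu(g_0),\dots,\nu(g_l)/\nu(g_0)\big),
$$
where $F\in C_c(\R^l)$, $g_j\in C_c(\R^d)$, $g_0\ge0$ and $g_0(0)>0$. Let
$\Sigma(\nu,x)$ be the set of $\omega\in\R$ such that, for some observable,
\begin{equation}\label{avg}
\frac1N\int_0^N\Phi(\nu_{x,t})\,e(\omega t)\,dt
\end{equation}
does not tend to zero as $N\to\infty$. The next lemma is a version of the
invariance properties used in ref.~12.

\head{Lemma 5.} There is a countable family of observables such that the
following hold for every finite measure $\nu$.

(i) For $\nu$-a.e.\ $x$, this family suffices in the definition of
$\Sigma(\nu,x)$.

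(ii) If $\varphi$ is a $C^1$ diffeomorphism, then
$\Sigma(\varphi\nu,\varphi(x))=\Sigma(\nu,x)$ for $\nu$-a.e.\ $x$.

(iii) If $\nu'\ll\nu$ is finite, then $\Sigma(\nu',x)=\Sigma(\nu,x)$ for
$\nu'$-a.e.\ $x$.

\prf{Proof of Lemma 5.} For $\nu$-a.e.\ $x$, we have
$\nu(B(x,r))\ge r^{d+1}$ for all small $r$. Fix such an $x$ and put
$b_\rho(t)=\nu(B(x,\rho\exp(-t)))$. For $0<\eta<\rho$, telescoping gives
$$
\limsup_{N\to\infty}\frac1N\int_0^N\ln\frac{b_\rho(t)}{b_\eta(t)}\,dt
\le(d+1)\ln(\rho/\eta).
$$
Choose $\eta$ so that $g_0\ge g_0(0)/2$ on $B(0,\eta)$, and $\rho$ so that
$B(0,\rho)$ contains the supports of the $g_j$. It follows that
$b_\rho(t)/\nu_{x,t}(g_0)$ is bounded outside a set of times of arbitrarily
small upper density. Consequently, suppose the numbers $\nu_{x,t}(g_j)$ are
changed by at most $\epsilon b_\rho(t)$ for large $t$. Then the upper time
average of the absolute change in $\Phi$ tends to zero with $\epsilon$.

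For (i), approximate $F$ and the $g_j$ uniformly, with uniformly bounded
supports, by members of countable dense families. For (ii), note that for
large enough $\rho$,
$$
(\varphi\nu)_{\varphi(x),t}(g)=\nu_{x,t}(g\circ D\varphi(x))+o(b_\rho(t)),
$$
and that composition with $D\varphi(x)$ permutes the observables. For
(iii), the Lebesgue--Besicovitch differentiation theorem gives
$\nu'_{x,t}(g)=a\,\nu_{x,t}(g)+o(b_\rho(t))$ at $\nu'$-a.e.\ $x$, with
$a=(d\nu'/d\nu)(x)>0$. $\diamond$

\head{Lemma 6.} Let $\mu$ be a Mandelbrot measure with branching parameter
$c$. Almost surely, for $\mu$-a.e.\ $x$,
$\Sigma(\mu,x)\subset(\ln c)^{-1}\Z$. If $\mu$ is proper, then for these
$x$ the set $\Sigma(\mu,x)$ also contains a nonzero number.

\prf{Proof of Lemma 6.} Put $\tau=\ln c$. On pairs consisting of a tree of
weights and a point $x$, consider Peyri\`ere's probability measure
$d\hat P=\mu(dx)\,dP$ (ref.~3). Let $\sigma$ pass to the subtree at the
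first digit $i$ of $x$ and to the point $T_i^{-1}x$.

Let $G,H$ be bounded, with $G$ depending only on the first $n$ generations
of weights and on the word $u$ of the first $n$ digits. Then
$$
\hat E[G\cdot H\circ\sigma^n]=\sum_{|u|=n}E[G(\cdot,u)Q_u]\;\hat EH
=\hat EG\;\hat EH .
$$
Such functions $G$ are dense in $L^2(\hat P)$. So $\sigma$ preserves
$\hat P$ and is mixing.

Fix an observable with the $g_j$ supported in $B(0,\rho)$, and write
$\Phi_t=\Phi(\mu_{x,t})$. Let ${\cal N}_l$ be the event that a free
coordinate of $x$ is within $\rho c^{-l}$ of $0$ or $1$. Under $\hat P$ the
digits of $x$ are independent with law $(Ew_i)$, whose support is $D_+$.
Hence $\hat P({\cal N}_l)\to0$. For $t\ge l\tau$,
\begin{equation}\label{shift}
\Phi_{t+n\tau}=\Phi_t\circ\sigma^n\quad\mbox{a.e. outside }
\sigma^{-n}{\cal N}_l ,
\end{equation}
because the relevant ball then meets only one alive cell of level $n$.
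Therefore $P_\Phi(t)=\lim_l\hat E\Phi_{t+l\tau}$ exists uniformly in
$t\ge0$. It is continuous and has period $\tau$.

Put $G_{l,\omega}=\tau^{-1}\int_{l\tau}^{(l+1)\tau}\Phi_te(\omega t)\,dt$.
By (\ref{shift}) and the ergodic theorem, the average (\ref{avg}) at
$N=n\tau$ differs from
$$
\frac1n\sum_{j<n}e(\omega j\tau)\,G_{l,\omega}\circ\sigma^j
$$
by at most $2\|F\|_\infty\hat P({\cal N}_l)+o(1)$, a.e.\ and for all
$\omega$.

We use the Wiener--Wintner theorem in the following form (ref.~14). If
$\sigma$ is weakly mixing and $G$ is bounded, then a.e.\
$n^{-1}\sum_{j<n}z^jG\circ\sigma^j\to0$ simultaneously for all $|z|=1$,
$z\ne1$. Apply it to $G_{l,\omega}$ with rational $\omega$, and note that
$G_{l,\omega}$ is continuous in $\omega$ in the uniform norm. Letting
$l\to\infty$, we see that a.e.\ (\ref{avg}) tends to zero for all
$\omega\notin\tau^{-1}\Z$. With Lemma 5(i), this proves the inclusion. For
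$\omega\in\tau^{-1}\Z$, the ergodic theorem shows that the limit of
(\ref{avg}) is
$$
\frac1\tau\int_0^\tau P_\Phi(t)\,e(\omega t)\,dt .
$$
It remains to show that some $P_\Phi$ is nonconstant when $\mu$ is proper.

Let $U$ be the open unit ball and $g_0(y)=\max(1-|y|,0)$. Let $Y_t$ be the
restriction of $\mu_{x,t}/\mu_{x,t}(g_0)$ to $U$. Relation (\ref{shift})
holds for $Y_t$ too. So the $\hat P$-laws of $Y_{t+l\tau}$ converge
{\it in total variation} to a law $\Pi_t$ on the Radon measures on $U$. If
every $P_\Phi$ is constant, then $\Pi_t$ does not depend on $t$.

Take the probe and $k$ of Lemma 3, and $\psi\in C_c(U)$ with $\psi\ge0$ and
$\psi(0)>0$. Let ${\cal G}$ be the Borel set of measures $\nu$ on $U$ with
$S_{c^{-n}}(\nu,\psi)\to0$. For small $r$, a change of variables gives
$$
|S_r(Y_t,\psi)|=\exp(st)\,|S_{r\exp(-t)}(\mu,\psi^{x,t})|,\qquad
\psi^{x,t}(y)=\psi(\exp(t)(y-x)).
$$
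Here $\mu(\psi^{x,t})>0$, since $x$ lies in the support of $\mu$.

By Lemma 4(iii), $Y_{l\tau}\notin{\cal G}$ a.e.\ for every $l$. If $t>0$
and $\exp(t)$ is irrational, then $Y_{t+l\tau}\in{\cal G}$ a.e.\ for every
$l$, by Lemma 4(i). Convergence in total variation gives
$\Pi_0({\cal G})=0$ and $\Pi_t({\cal G})=1$. Thus some $P_\Phi$ is
nonconstant. $\diamond$

\head{Proof of Theorem 3.} Let $c,c'$ be the two parameters, and take the
events given by Lemma 6. If $\varphi\mu$ and $\mu'$ are not mutually
singular, there is a nonzero measure $\nu$ dominated by both. By Lemma 5,
for $\nu$-a.e.\ $y$,
$$
\Sigma(\mu,\varphi^{-1}(y))=\Sigma(\nu,y)=\Sigma(\mu',y).
$$
By Lemma 6, this set contains a nonzero element of
$(\ln c)^{-1}\Z\cap(\ln c')^{-1}\Z$. That contradicts the independence of
$c$ and $c'$. $\diamond$

\head{Proof of Theorem 4.} Let $a=\gcd{\cal A}$, $c=p^a$ and
${\cal S}={\cal A}/a$. The semigroup ${\cal S}$ is finitely generated and
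omits only finitely many positive integers, which we call gaps. We shall
construct a {\it signed} law for a generator with $c$ components whose
$n$-fold iterate is a probability law exactly when $n\in{\cal S}$.

\prf{The iterates of a signed law.} Let
$\phi(z)=\sum_\omega\hat\phi(\omega)e(\omega z)$ be a real trigonometric
polynomial with real frequencies and $\hat\phi(0)=1$. Let
$Y=(Y_0,\dots,Y_{c-1})$ be a standard Gaussian vector, and let $\xi$ be the
mean of its components. For large $\lambda$, let ${\cal L}$ be the signed
measure with density $\phi(\lambda\xi)/E\phi(\lambda\xi)$ relative to the
law of $Y$. The denominator tends to 1 as $\lambda\to\infty$.

Attach a vector $(Y_{ui})_{i}$, with mean of components $\xi_u$, to each
word $u$ with $|u|<n$. For $|v|=n$, let $X_v$ be the sum of the $Y_u$ over
the nonempty prefixes $u$ of $v$. Let ${\cal L}_n$ be the image under
$X=(X_v)$ of the product of the measures ${\cal L}$. Its density relative
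to the Gaussian law of $X$ is a positive constant times the Gaussian
conditional expectation
\begin{equation}\label{dens}
E\Big[\prod_{|u|<n}\phi(\lambda\xi_u)\Bigm|X\Big]
=\sum_{(\omega_u)}\prod_u\hat\phi(\omega_u)\;
E\Big[e\Big(\lambda\sum_u\omega_u\xi_u\Big)\Bigm|X\Big].
\end{equation}
If $\sum\omega_u\xi_u$ is not a linear combination of the $X_v$, its
conditional variance is a positive constant. The corresponding term then
tends to zero uniformly as $\lambda\to\infty$.

A linear form in the $Y_u$ is a combination of the $X_v$ exactly when its
coefficient at each $u$, $1\le|u|<n$, is the sum of its coefficients at the
children of $u$. For our form this means $\omega_u=\omega c^{-|u|}$ for
some $\omega$. The form then equals $\omega\bar X$, where $\bar X$ is the
mean of the $X_v$. So (\ref{dens}) equals $F_n(\lambda\bar X)+o(1)$,
uniformly in $X$, where
$$
F_n(z)=\sum_\omega e(\omega z)\prod_{l=0}^{n-1}\hat\phi(\omega c^{-l})^{c^l}.
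$$

\prf{The choice of $\phi$.} Choose distinct numbers $\omega_N\in[1,2)$, one
for each gap $N$. For a large $K$ put
$$
H_N(j)=-K\big(j+2N\cdot1_{{\cal S}\cup\{0\}}(j)\big),
$$
$$
\hat\phi(\pm\omega_Nc^{-j})=\exp\big(c^{-j}(H_N(j+1)-H_N(j))\big),
\qquad0\le j<N .
$$
Let the coefficients at all other nonzero frequencies vanish. The products
in $F_n$ telescope, giving
$$
F_n(z)=1+2\sum_{N\ \rm gap}\ \sum_{0\le j\le N-n}
\exp\big(c^{-j}(H_N(j+n)-H_N(j))\big)\cos(2\pi\omega_Nc^{-j}z).
$$
If $n\in{\cal S}$, the semigroup property gives $H_N(j+n)-H_N(j)\le-Kn$.
Fix $K$ so large that $F_n\ge1/2$ for all $n\in{\cal S}$.

If $N$ is a gap, the coefficient of $e(\omega_Nz)$ in $F_N$ is
$\exp(KN)>1$. A nonnegative trigonometric polynomial of mean 1 has no such
coefficient. So $F_N$ is negative on some interval.

Now fix $\lambda$ so large that ${\cal L}_n$ is positive for the finitely
many generators $n$ of ${\cal S}$, and is not positive for any gap. The
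measure ${\cal L}_{n+n'}$ is an image of the product of ${\cal L}_n$ and
$c^n$ copies of ${\cal L}_{n'}$. Hence ${\cal L}_n$ is a probability law
exactly when $n\in{\cal S}$.

\prf{The cascade.} Regard a digit $0\le i<c$ as a block of $a$ digits in
base $p$. Let $(b_i)$ be a strictly positive probability vector under which
these digits are independent, the first is not uniform, and the others are
uniform. Put
$$
w_i=b_i\exp(\epsilon Y_i)\Big/\int\exp(\epsilon Y_0)\,d{\cal L}.
$$
By symmetry, $\int w_i\,d{\cal L}=b_i$. For small $\epsilon>0$ the weights
are positive, and $\vartheta=\int\sum w_i^2\,d{\cal L}$ lies in $(0,1)$.

For $n\in{\cal S}$, the products $(Q_v)_{|v|=n}$ are functions of $X$ and
have a genuine probability law. They satisfy $E\sum Q_v=1$ and
$E\sum Q_v^2=\vartheta^n<1$. The martingale with this generator is bounded
in $L^2$, and it defines a Mandelbrot measure that a.s.\ charges every
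interval. The measures obtained from $n,n'\in{\cal S}$ have the same law,
since both are also obtained from $nn'$. Call this measure $\mu$. Then
$B(\mu)\supset\{c^n:n\in{\cal S}\}$.

\prf{There are no other parameters.} Under the probability measure $E\mu$,
the digits in base $p$ are independent. They are nonuniform exactly in the
places $1,1+a,1+2a,\dots$ So $\mu$ is not in the list of Theorem 1, and all
its parameters are powers of $p$. If $p^n\in B(\mu)$, taking expectations
in (\ref{casc}) shows that the digits in places $1$ and $n+1$ have the same
law. Hence $a$ divides $n$.

Suppose that $\mu$ has a generator $W'$ with parameter $c^N$. Its
components are a.s.\ positive. Let $G'$ be the characteristic function of
$(\ln w'_v)_{|v|=N}$. Let $G$ be the Fourier transform of the signed law of
$(\ln Q_v)_{|v|=N}$. This law is an invertible affine image of
${\cal L}_N$ and has Gaussian tails, so $G$ is entire.

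Take $n\in{\cal S}$, so that $nN\in{\cal S}$. Compute in both ways the
joint characteristic function of the logarithms of the masses of the cells
$0^{N(n-1)}v$, $|v|=N$. Near the origin we may cancel the factors coming
from the copies of $\ln M$. With $t^*=(\sum_vt_v,0,\dots,0)$, this leaves
$$
G(t^*)^{n-1}G(t)=G'(t^*)^{n-1}G'(t).
$$
Taking first $t=t^*$, and then general $t$, we obtain $G=G'$ near the
origin.

A characteristic function on the line that agrees with an analytic
function near 0 is analytic in a strip around the real axis (ref.~15,
Ch.~7). Applying this on each line through the origin gives $G=G'$
everywhere. So ${\cal L}_N$ is positive, and $N\in{\cal S}$. Thus
$B(\mu)=\{p^n:n\in{\cal A}\}$. $\diamond$

\bigskip
\centerline{\bf REFERENCES}

\begin{enumerate}
\item Frisch U. {\it Turbulence: the Legacy of A.N. Kolmogorov}
(Cambridge University Press, 1995).

\item Mandelbrot B. Intermittent turbulence in self-similar cascades:
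divergence of high moments and dimension of the carrier.
{\it J. Fluid Mech.} {\bf 62}: 331--358 (1974).

\item Kahane J.-P. and Peyri\`ere J. Sur certaines martingales de
Benoit Mandelbrot. {\it Adv. Math.} {\bf 22}: 131--145 (1976).

\item Durrett R. and Liggett T. Fixed points of the smoothing
transformation. {\it Z. Wahr. Verw. Geb.} {\bf 64}: 275--301 (1983).

\item Barral J., Kupiainen A., Nikula M., Saksman E., and Webb C.
Critical Mandelbrot cascades. arXiv:1206.5444 (2012).

\item Molchan G. On the uniqueness of the branching parameter for a random
cascade measure. arXiv:math/0305200 (2003).

\item Molchan G. Mandelbrot cascade measures independent of branching
parameter. {\it J. Stat. Phys.} {\bf 107}: 977--988 (2002).

\item Zhou W.-X. and Sornette D. Numerical investigations of discrete scale
invariance in fractals and multifractal measures.
arXiv:cond-mat/0408600 (2004).

\item Jouault B., Lipa P., and Greiner M. Multiplier phenomenology in
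random multiplicative cascade processes. arXiv:chao-dyn/9805008 (1998).

\item Cassels J.W.S. On a problem of Steinhaus about normal numbers.
{\it Colloq. Math.} {\bf 7}: 95--101 (1959).

\item Schmidt W. On normal numbers. {\it Pacific J. Math.} {\bf 10}:
661--672 (1960).

\item Hochman M. Geometric rigidity of $\times m$ invariant measures.
{\it J. Eur. Math. Soc.} {\bf 14}: 1539--1563 (2012).

\item Assani I. {\it Wiener Wintner Ergodic Theorems}
(World Scientific, 2003).

\item[] \vspace{-2\itemsep}
\end{enumerate}

\end{document}
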